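\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathscr A}
\newcommand{\ep}{\epsilon}

\title[Global minimality and buckling of carbon nanotubes]{Global minimality and buckling of carbon nanotubes of arbitrary chirality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study carbon nanotubes as point configurations whose energy depends on bond lengths and bond angles. For every chirality and large radius, the helical nanotube is shown to be the unique global minimizer among configurations with the same bond graph, in a range of tensile strains independent of radius and length. Under compression we find the order of the critical strain and, for slender tubes, its asymptotic value. We also give a sharp stability criterion at large tensile strain, and we treat thin zigzag tubes with stiff bonds.
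\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A carbon nanotube is a hexagonal network of atoms closed up into a cylinder. The lattice vector that goes once around the cylinder determines its chirality: zigzag, armchair, or chiral. Computations of the mechanical response of nanotubes usually assume that all atoms keep identical environments when the tube is loaded. This is the Cauchy-Born rule for objective structures \cite{James}. In molecular mechanics it becomes a variational question: does the symmetric configuration minimize the energy among competitors that have no symmetry?

For crystals, such results go back to \cite{FT,CDKM}. For nanotubes, Mainini, Murakawa, Piovano, and Stefanelli \cite{MMPS1,MMPS2} identified optimal zigzag and armchair geometries and proved stability under a restricted class of perturbations. The closest predecessor of this paper is the work of Friedrich, Mainini, Piovano, and Stefanelli \cite{FMPS}, reviewed in \cite{FMP}. Their Theorem 3.3 states that a zigzag tube with $\ell\ge\ell_0$ atoms per section is a strict local minimizer under small stretching. Both the range of strains and the size of the perturbations depend on $\ell$, and compression is left open. Later, Schmidt and Steinbach \cite{SS} developed a Fourier criterion for the linear stability of objective structures and applied the resulting algorithm to a $(5,1)$ tube. Computer-assisted proofs for individual tubes are given in \cite{ACW}.

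We use the energy of \cite{FMPS} and improve its main theorem in four directions.

First, we cover all chiralities, the range of strains is independent of the radius, and minimality is \emph{global} among configurations with the given bond graph (Theorem \ref{th:global}). The graph has to be prescribed, since other topologies may have lower energy \cite{FMP}.

Second, we prove stability under small compression, as expected in \cite{FMPS}, and we locate the loss of stability (Theorem \ref{th:comp}). For a zigzag tube with $m$ periods the critical strain has order $\min\{\ell^{-2},\ell^2m^{-2}\}$. It is asymptotic to $\ell^2/(6m^2)$ if $m\gg\ell^2$. The competition between shell and column buckling is familiar from simulations \cite{YBB}.

Third, for wide and long tubes under tension of any size, stability is characterized in terms of the flat sheet, up to borderline cases (Theorem \ref{th:large}).

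Fourth, the condition $\ell\ge\ell_0$ cannot be dropped for general potentials, but it can for a natural class of potentials with stiff bonds (Theorem \ref{th:thin}).

The proof of global minimality does not use the cell decomposition of \cite{FMPS}. We write the energy of an atom as a function of the Gram matrix of its bonds and bound this function from below by its tangent plane. The bound is a quadratic form in the atomic positions, and the main step is to show that it is positive semidefinite. Such certificates are due to Connelly \cite{Con} in the theory of tensegrities; see \cite{CT} for their diagonalization by symmetry and \cite{DSTT} for periodic frameworks. Here positivity comes from the self-stress created by rolling up the sheet, a phenomenon studied in \cite{FMPP}. Under compression the form is indefinite. We then add a mode-by-mode Korn inequality, a discrete counterpart of the analysis of cylindrical shells in \cite{GH}.

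Section \ref{sec:geo} introduces the setting and Section \ref{sec:main} states the results. In Section \ref{sec:global} we deduce global minimality from the positivity of the stress form, which is established in Sections \ref{sec:eq} and \ref{sec:pos}. Section \ref{sec:hess} analyzes the second variation, and Sections \ref{sec:comp}--\ref{sec:thin} contain the remaining proofs.

\section{Carbon-nanotube geometry}\label{sec:geo}

Let $d_1,d_2,d_3$ be the canonical basis of $\Z^3$ and $\one=(1,1,1)$. We label the atoms and the translations of the hexagonal lattice by
\[
V=\{a\in\Z^3:\ \one\cdot a\in\{0,1\}\},\qquad \Lambda=\{a\in\Z^3:\ \one\cdot a=0\}.
\]
With $\sigma=\sigma(a)=(-1)^{\one\cdot a}$, the neighbors of $a$ are $a+\sigma d_i$. For a function $f$ on $V$ put $D_if(a)=f(a+\sigma d_i)-f(a)$ and $Df=(D_1f,D_2f,D_3f)$. Expressions such as $\sin k$ or $k^2$, for $k\in\R^3$, are meant componentwise.

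Fix a \emph{chiral vector} $n$ and a \emph{period} $p$ in $\Lambda\setminus\{0\}$ with $n\cdot p=0$. Zigzag tubes correspond to $n=\ell(0,1,-1)$, $p=m(2,-1,-1)$, and armchair tubes to $n=\ell(2,-1,-1)$, $p=m(0,1,-1)$. Sums $\sum_a$ and averages $\langle\cdot\rangle$ run over the finite set $V/(\Z n+\Z p)$.

\subsection{Configurational energy}
The potentials are those of \cite{FMPS}. The two-body potential $v_2:(0,\infty)\to[-1,\infty)$ is smooth, vanishes on $[1.1,\infty)$, equals $-1$ only at $1$, and has $v_2''(1)>0$. The three-body potential $v_3:[0,\pi]\to[0,\infty)$ is smooth, vanishes only at $2\pi/3$, and has $v_3''(2\pi/3)>0$. Fix $r_0\in[0,0.9)$ with $\inf_{(r_0,0.9)}v_2>-1$. Every $r_0\in(0,0.9)$ qualifies, and so does $r_0=0$ if $v_2$ is repulsive at short range. Unless otherwise stated, constants $c,C>0$ depend only on $v_2$, $v_3$, and $r_0$.

We identify $\R^3$ with $\R\times\C$ and write $R_\psi$ for the rotation by $\psi$ about $e_1$. The class $\sA(L,\psi)$ consists of all $y:V\to\R^3$ with
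\[
y(a+n)=y(a),\qquad y(a+p)=R_\psi y(a)+Le_1,\qquad r_0<|D_iy(a)|<1.1.
\]
The periodic configurations of \cite{FMPS} have $\psi=0$. The angle $\psi$ is included because chiral tubes may twist. The Gram matrix $G_y(a)=(D_iy(a)\cdot D_ly(a))_{il}$ lies in the bounded set $\cD$ of symmetric matrices with $r_0^2<G_{ii}<1.1^2$ and $G_{il}^2\le G_{ii}G_{ll}$. The energy is
\[
E(y)=\sum_aW(G_y(a)),\qquad W(G)=\frac12\sum_iv_2(\sqrt{G_{ii}})+\sum_{i<l}v_3\Big(\arccos\frac{G_{il}}{\sqrt{G_{ii}G_{ll}}}\Big).
\]
This is the energy of \cite{FMPS} for configurations with the bond graph of the tube. The function $W$ is minimized at $G_0=\frac32I-\frac12\one\otimes\one$. Lengths and angles are smooth coordinates near $G_0$, so $D^2W(G_0)$ is positive definite.

We call $x\in\sA(L,\psi)$ \emph{stable} if $E(y)>E(x)$ for all $y\in\sA(L,\psi)$ that are close to $x$ and not congruent to it. We call it \emph{unstable} if the second variation of $E$ at $x$ in this class takes a negative value.

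\subsection{Geometry of helical nanotubes}
Let $g,h\in\R^3$ satisfy $g\cdot n>0$, $h\cdot n=0$, and $h\cdot p>0$. Then $(g,h,\one)$ is a basis. The associated \emph{helical nanotube} is
\[
x(a)=(h\cdot a,\ \rho e^{i\theta\cdot a}),\qquad \rho=\frac{g\cdot n}{2\pi},\qquad\theta=\frac g\rho .
\]
It has radius $\rho$, length $L=h\cdot p$, and screw angle $\psi=\theta\cdot p$. In the axial, radial, and circumferential frame at $x(a)$, its bonds are
\begin{equation}\label{bonds}
D_ix=\big(\sigma h_i,\ -\rho(1-\cos\theta_i),\ \sigma\rho\sin\theta_i\big).
\end{equation}
Hence all atoms have the same Gram matrix
\begin{equation}\label{gram}
G=h\otimes h+\rho^2\big(\sin\theta\otimes\sin\theta+(\one-\cos\theta)\otimes(\one-\cos\theta)\big).
\end{equation}
We call $x$ a \emph{helical equilibrium} if $(g,h)$ is a critical point of $W(G)$ under the constraints $h\cdot n=0$, $h\cdot p=L$. Its stress is $S=DW(G)$, and we set
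\[
N=h\cdot Sh,\qquad\tau=\one\cdot S\one .
\]
The number $N$ is proportional to the axial force. The flat unstressed lattice corresponds to $g_0=\sqrt{3/2}\,n/|n|$ and $h_0=\sqrt{3/2}\,p/|p|$, for which $g_0\otimes g_0+h_0\otimes h_0=G_0$.

\section{Main results}\label{sec:main}

\subsection{Nanotubes under stretching}
We first identify the candidate minimizers.

\begin{proposition}[Helical equilibria]\label{pr:eq}
There are $n_0,s_0>0$ such that for $|n|\ge n_0$ the following holds. There is a length $L^{\rm us}$ such that, for $|s|\le s_0$, exactly one helical equilibrium $x_s$ of length $L=(1+s)L^{\rm us}$ has $(g,h)$ in a fixed neighborhood of $(g_0,h_0)$. With $\delta=\rho^{-2}+|s|$ it satisfies
\begin{equation}\label{basic}
|g-g_0|+|h-h_0|+|S|\le C\delta,\qquad N=\tfrac12\Upsilon s\,(1+O(\delta)),
\end{equation}
where $\Upsilon\in[c,C]$ is the Young modulus \eqref{young}. For zigzag and armchair tubes, $\psi=0$.
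\end{proposition}

\begin{theorem}[Global minimality]\label{th:global}
There are $n_0,s_0,c>0$, depending only on $v_2$, $v_3$, and $r_0$, with the following property. Let $|n|\ge n_0$, $0\le s\le s_0$, and let $p$ be any period. Then every $y\in\sA(L',\psi')$ with $L'\ge L$ and $\psi'\in\R$ satisfies
\begin{equation}\label{main}
E(y)\ge E(x_s)+c\sum_a|G_y(a)-G|^2,
\end{equation}
and $E(y)=E(x_s)$ only if $y$ is congruent to $x_s$. If $s=0$, the same holds for every $L'$.
\end{theorem}

In the zigzag case, $x_s$ is therefore the configuration $\mathcal F^*_\mu$ of \cite{FMPS} with $\mu=L/m$, and all perturbations considered there belong to $\sA(L,0)$. Thus \cite[Theorem 3.3]{FMPS} holds with $\mu_\ell^{\rm crit}=(1+s_0)\mu^{\rm us}_\ell$, and with no smallness condition on the perturbation beyond the preservation of the bond graph.

\subsection{Nanotubes under compression}
The smallest wave number available for bending the axis of $x_s$ is
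\[
\kappa_*=\min\{|\psi+2\pi l|/L:\ l\in\Z,\ \psi+2\pi l\ne0\}.
\]
It equals $2\pi/L$ for zigzag and armchair tubes.

\begin{theorem}[Buckling]\label{th:comp}
There are $n_0,s_0,c_1,C_1>0$, depending only on the potentials, such that for $|n|\ge n_0$, every period $p$, and $-s_0\le s<0$, the tube $x_s$ is
\begin{align*}
\text{stable if}\quad&|s|\le\min\big\{c_1\rho^{-2},\ \tfrac12(1-C_1/\rho)\,\rho^2\kappa_*^2\big\},\\
\text{unstable if}\quad&|s|\ge\min\big\{C_1\rho^{-2},\ \tfrac12(1+C_1/\rho)\,\rho^2\kappa_*^2\big\}.
\end{align*}
\end{theorem}

The value $\frac12\rho^2\kappa_*^2$ is Euler's critical strain for a thin-walled column. For zigzag tubes, $\rho=\frac{\sqrt3}{2\pi}\ell\,(1+O(\delta))$ and $L=3m(1+O(\delta))$. For $m\ge C\ell^2$, the critical strain is thus
\[
\frac{\ell^2}{6m^2}\,\big(1+O(\ell^{-1})\big),
\]
whatever the potentials. In particular, no range of compressions is stable uniformly in $m$. In the shell regime we determine the order $\rho^{-2}$ but not the constant.

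\subsection{Large stretching}
Consider helical equilibria $x^\nu$, of any chirality, with $\rho_\nu\to\infty$ and $(g_\nu,h_\nu)\to(g,h)$, where $(g,h,\one)$ is a basis. The limit is the flat sheet $\bar x(a)=(h\cdot a,0,g\cdot a)$, with Gram matrix $g\otimes g+h\otimes h$ and corresponding $S$, $N$, $\tau$. We assume that its bond lengths lie in $(r_0,1.1)$, that each atom lies in the interior of the triangle of its neighbors, and that $N>0$.

The sheet is \emph{phonon stable} if its second variation per atom is positive on every nonconstant wave $e^{ik\cdot a}(X+\sigma Y)$ with $k\in\R^3$ and $X,Y\in\C^3$. It is \emph{phonon unstable} if the second variation is negative on some such wave. Let $W_{\rm CB}(g,h)=W(g\otimes g+h\otimes h)$ be the Cauchy-Born energy. We define the \emph{membrane constant}
\begin{equation}\label{membrane}
\mathfrak m=\inf\frac{\frac12D^2W_{\rm CB}(g,h)[(\dot g,\dot h),(\dot g,\dot h)]+N\chi^2\xi_2^2}{|\dot g|^2+|\dot h|^2+\chi^2\xi_2^2},
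\end{equation}
where $j\in\Z$, $\chi\in\R$, $\xi\in\R^5$, the denominator is nonzero, and
\[
\dot h=\xi_1(jg+\chi h)+\xi_4\one,\qquad\dot g=\xi_2g+\xi_3(jg+\chi h)+\xi_5\one .
\]

\begin{theorem}[Stability at large strain]\label{th:large}
\leavevmode
\begin{itemize}
\item[1.] If the sheet is phonon stable and $\mathfrak m>0$, then $x^\nu$ is stable for large $\nu$.
\item[2.] If the sheet is phonon unstable or $\mathfrak m<0$, and if $L_\nu/\rho_\nu\to\infty$, then $x^\nu$ is unstable for large $\nu$.
\item[3.] If $D^2W_{\rm CB}(g,h)$ is positive definite, then $\mathfrak m>0$. If it has a negative eigenvalue and the sheet has the zigzag or armchair symmetry $(\Pi g,\Pi h)=\pm(-g,h)$, where $\Pi$ swaps the last two coordinates, then $\mathfrak m<0$.
\end{itemize}
\end{theorem}

Up to borderline cases, a wide and long achiral tube under tension is thus stable exactly when the sheet is phonon stable and $D^2W_{\rm CB}$ is positive definite.

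\subsection{Thin nanotubes}
A lower bound on the radius is necessary for general potentials. Indeed, fix $\ell\ge4$ and let $v_3=1$ outside a very small neighborhood of $2\pi/3$. The angles $\alpha,\alpha,\beta$ at an atom of a symmetric zigzag tube cannot all lie in this neighborhood. The optimal such tube therefore has $\alpha=2\pi/3$, and $v_3$ is constant near $\beta$. Its atoms lie on $2\ell$ lines parallel to the axis, over the vertices of a regular polygon. Deforming this polygon among equilateral ones changes only the angles $\beta$ and leaves the energy constant. Hence the tube is not stable.

The restriction disappears for the following potentials, which include the angle term $\lambda(\cos\varphi+\frac12)^2$ of Stillinger-Weber type.

\begin{theorem}[Zigzag tubes of every radius]\label{th:thin}
Let $v_3(\varphi)=\lambda\tilde v(\cos\varphi)$, where $\tilde v\in C^\infty([-1,1])$, $\tilde v''>0$, and $\tilde v(-\frac12)=\tilde v'(-\frac12)=0$. There is $\lambda_0>0$, depending on $v_2$, $\tilde v$, and $r_0$, such that for $0<\lambda\le\lambda_0$ there are $s_0,c>0$ with the following property. For all $\ell\ge4$ and $m\ge1$, there are zigzag helical equilibria $x_s$, $0\le s\le s_0$, with $\psi=0$ and $L=(1+s)L^{\rm us}$, for which the conclusions of Theorem \ref{th:global} hold.
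\end{theorem}

We do not obtain the analogous statement for thin tubes of other chiralities.

\section{Global minimality: Proof of Theorem \ref{th:global}}\label{sec:global}

Throughout this section $x$ is a helical equilibrium.

\medskip\noindent\textbf{Stress form.}
For complex functions on $V$ define $Q(f)=\langle\overline{Df}\cdot SDf\rangle$, whenever the expression to be averaged is periodic. A \emph{wave} is a function
\[
f(a)=e^{ik\cdot a}(X+\sigma Y),\qquad X,Y\in\C,\quad k\cdot n\in2\pi\Z .
\]
Waves are the eigenfunctions of the translations in $\Lambda$. Hence every $f$ with $f(a+n)=f(a)$ and $f(a+p)=e^{i\psi'}f(a)$ is a finite sum of $Q$-orthogonal waves. From
\[
e^{-ik\cdot a}Df=(\cos k-\one)X-i\sin k\,Y+\sigma\big(i\sin k\,X-(\one+\cos k)Y\big)
\]
we obtain
\begin{equation}\label{wave}
Q(f)=q(k)|X|^2+\big(q(k)+4S\one\cdot\cos k\big)|Y|^2+4(S\one\cdot\sin k)\operatorname{Im}(X\bar Y),
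\end{equation}
where
\begin{align}
q(k)&=\sin k\cdot S\sin k+(\one-\cos k)\cdot S(\one-\cos k)\notag\\
&=2S\one\cdot(\one-\cos k)-2\sum_{i<l}S_{il}\big(1-\cos(k_i-k_l)\big).\label{q}
\end{align}

By \eqref{gram}, the variation of $W(G)$ is that of $h\cdot Sh+\rho^2q(\theta)$ at frozen $S$. We may vary $\rho$ at fixed $\theta$, vary $\theta$ in $n^\perp=\operatorname{span}\{h,\one\}$, and vary $h$ along $\one$. This gives the equilibrium equations
\begin{equation}\label{EL}
q(\theta)=0,\qquad\nabla q(\theta)\cdot h=0,\qquad S\one\cdot\sin\theta=0,\qquad S\one\cdot h=0.
\end{equation}
In particular $S:G=N$. For periodic $f$ we have $\langle\sigma D_if\rangle=-2\langle\sigma f\rangle$ for each $i$. The last equation in \eqref{EL} therefore gives
\begin{equation}\label{null}
\langle\sigma Sh\cdot Df\rangle=0 .
\end{equation}

\begin{proposition}[Criterion for global minimality]\label{pr:cert}
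Suppose that $N\ge0$, that $G$ is nonsingular, and that
\begin{equation}\label{support}
W(G')\ge W(G)+DW(G):(G'-G)+c|G'-G|^2\qquad\text{for all }G'\in\cD .
\end{equation}
Suppose also that $Q(f)>0$ for every wave that is not a multiple of $1$ or $e^{\pm i\theta\cdot a}$. Then the conclusions of Theorem \ref{th:global} hold for $x$, with arbitrary $L'$ if $N=0$.
\end{proposition}

\begin{proof}
By \eqref{wave} and \eqref{EL}, $Q$ vanishes on the three exceptional waves, so $Q\ge0$. Write $y=(\lambda h\cdot a+f,\zeta)$, where $\lambda=L'/L$ and $f$ is periodic. By \eqref{null},
\[
\langle S:(G_y-G)\rangle=(\lambda^2-1)N+Q(f)+Q(\zeta)\ge0 .
\]
Summing \eqref{support} over the atoms gives \eqref{main}.

If $E(y)=E(x)$, then $G_y=G$ and $Q(f)=Q(\zeta)=0$. Thus $f$ and $\zeta$ are linear combinations of $1$ and $e^{\pm i\theta\cdot a}$, so that $y$ is an affine image of $x$. The affine map preserves the Gram matrix of three independent bonds, and is therefore an isometry.
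\end{proof}

\begin{lemma}[Supporting planes]\label{le:support}
Inequality \eqref{support} holds at $G=G_0$. If it holds at an interior point $G_*$ of $\cD$, then it holds, with a smaller constant, for all $G$ near $G_*$.
\end{lemma}

\begin{proof}
We have $DW(G_0)=0$ and $D^2W(G_0)>0$. Moreover, $W-W(G_0)$ is bounded away from zero outside any neighborhood of $G_0$. Since $\cD$ is bounded, the first claim follows.

If \eqref{support} holds at $G_*$, then $D^2W\ge c$ on a ball around $G_*$. Taylor's formula gives the second claim for $G,G'$ in this ball. For $G'$ outside the ball, the inequality at $G_*$ with constant $c/2$ holds with a uniform margin. Its right-hand side is continuous in $G$, uniformly in $G'$.
\end{proof}

\noindent\textbf{Long and short waves.}
Adding a multiple of $\one$ to $k$ only changes $X$ and $Y$. Every wave thus has representations with
\[
k=\eta g+\kappa h,\qquad j=\rho\eta\in\Z .
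\]
For such a representation we set
\[
K=(\eta^2+\kappa^2)^{1/2},\qquad\Phi=\Phi(j,\kappa)=K^4-\eta^2\rho^{-2}.
\]
Directly from the definition,
\begin{equation}\label{Phi}
\Phi\ge\kappa^2K^2\quad\text{always},\qquad\Phi\ge\tfrac34K^4\quad\text{if }|j|\ge2\text{ or }\rho|\kappa|\ge1 .
\end{equation}
Hence $\Phi=0$ exactly when $\kappa=0$ and $|j|\le1$, that is, when $k\in\{0,\pm\theta\}$.

\begin{proposition}[Positivity of the stress form]\label{pr:pos}
There is $c>0$ such that, for every sufficiently small $K_0>0$, there are $n_0,s_0,c_1>0$ with the following property. If $|n|\ge n_0$ and $-c_1\rho^{-2}\le s\le s_0$, then the stress form of $x_s$ satisfies
\begin{equation}\label{pos}
Q(f)\ge\min\{N,0\}\,\kappa^2|X|^2+c\delta\,(\Phi|X|^2+|Y|^2)\qquad\text{for }K\le2K_0 .
\end{equation}
Moreover, $Q(f)>0$ for every nonzero wave that has no representation with $K\le K_0/2$.
\end{proposition}

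We postpone the proofs of Propositions \ref{pr:eq} and \ref{pr:pos} to the next two sections.

\begin{proof}[Proof of Theorem \ref{th:global}]
We apply Proposition \ref{pr:cert}. By \eqref{basic}, $N\ge0$, and $N=0$ if $s=0$. Lemma \ref{le:support} gives \eqref{support} with a uniform constant, and Proposition \ref{pr:pos} gives the condition on $Q$. Finally, the vectors $h$, $\rho\sin\theta$, and $2\rho^2(\one-\cos\theta)$ are close to $h_0$, $g_0$, and $g_0^2$. The latter are independent because $\one\cdot g_0^2=\frac32$. Hence $G$ is nonsingular by \eqref{gram}.
\end{proof}

\section{Equilibria and their stress: Proof of Proposition \ref{pr:eq}}\label{sec:eq}

\begin{proof}[Proof of Proposition \ref{pr:eq}]
Put $\varepsilon=|n|^{-2}$ and write $h\in\lambda h_0+\R\one$, so that $L=\lambda h_0\cdot p$. Since $\rho^{-2}=6\pi^2\varepsilon/(g\cdot g_0)^2$, the matrix \eqref{gram} is a smooth function of $(g,h,\varepsilon)$ near $(g_0,h_0,0)$. At $\varepsilon=0$ it equals $g\otimes g+h\otimes h$. Its linearization in the five variables $g\in\R^3$, $h\in n^\perp$ is injective at $(g_0,h_0,0)$. As $DW(G_0)=0$, the Hessian of $W(G)$ in these variables is positive definite there. All estimates are uniform in $n/|n|$, by compactness.

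The implicit function theorem gives a locally unique critical point for each $(\lambda,\varepsilon)$ near $(1,0)$, depending smoothly on $(\lambda,\varepsilon)$. Its energy per atom $w(\lambda,\varepsilon)$ satisfies $\partial_\lambda w(1,0)=0$ and $\partial_\lambda^2w=\Upsilon+O(\varepsilon+|\lambda-1|)$, where
\begin{equation}\label{young}
\Upsilon=\min\big\{D^2W(G_0)[\Gamma,\Gamma]:\ \Gamma=g_0\otimes\dot g+\dot g\otimes g_0+h_0\otimes\dot h+\dot h\otimes h_0,\ \dot g\in\R^3,\ \dot h\in h_0+\R\one\big\}.
\end{equation}
Hence $w(\cdot,\varepsilon)$ has a unique critical point $\lambda^{\rm us}=1+O(\varepsilon)$, which defines $L^{\rm us}$. Rescaling $h$ shows that $2N=\lambda\,\partial_\lambda w$. The choice $\lambda=(1+s)\lambda^{\rm us}$ now gives \eqref{basic}.

For zigzag tubes the problem is invariant under $(g,h)\mapsto(-\Pi g,\Pi h)$, and for armchair tubes under $(g,h)\mapsto(\Pi g,-\Pi h)$. By uniqueness the solution is invariant, whence $g\cdot p=0$.
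\end{proof}

Let $(g^*,h^*,t)$ be the basis dual to $(g,h,\one)$. Since $q(k)=k\cdot Sk+O(|S||k|^4)$, with the corresponding expansion of $\nabla q$, equations \eqref{EL} show that $g\cdot Sg$, $h\cdot Sg$, and $\one\cdot Sg$ are $O(|S|\rho^{-2})$. Together with $S\one\cdot h=0$, this gives
\begin{equation}\label{structure}
S=\tau\,t\otimes t+N\,h^*\otimes h^*+O(|S|\rho^{-2}).
\end{equation}
This holds for every helical equilibrium with $\rho\ge1$, uniformly for $(g,h,\one)$ in a compact set of bases. The next lemma shows that both curvature and tension make $\tau$ positive.

\begin{lemma}[Stress of $x_s$]\label{le:tau}
For $x_s$ we have
\[
S=\tfrac19\tau\,\one\otimes\one+\tfrac49N\,h_0\otimes h_0+O(\delta^2),\qquad\tau=\tfrac9{16}v_3''(2\pi/3)\rho^{-2}+N+O(\delta^2).
\]
In particular, $\tau\ge c\delta$ if $|n|$ is large and $-c_1\rho^{-2}\le s\le s_0$, with $c_1$ and $s_0$ small.
\end{lemma}

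\begin{proof}
The first formula follows from \eqref{structure} and \eqref{basic}. It gives
\[
2\sum_{i<l}S_{il}=\tau-\operatorname{tr}S=\tfrac23(\tau-N)+O(\delta^2).
\]
Let $r_i$ be the bond lengths, $\varphi_{il}$ the bond angles, and $A=\sum_{i<l}(2\pi/3-\varphi_{il})$. Differentiating $W$,
\[
2\sum_{i<l}S_{il}=-\sum_{i<l}\frac{v_3'(\varphi_{il})}{r_ir_l\sin\varphi_{il}}=\frac2{\sqrt3}v_3''(2\pi/3)A+O(\delta^2).
\]
It remains to compute $A$. On the one hand,
\[
\one\cdot G\one=\sum_ir_i^2+2\sum_{i<l}r_ir_l\cos\varphi_{il}=\sqrt3A+O(\delta^2),
\]
because the terms linear in $r_i-1$ cancel. On the other hand, $\one\cdot h$ and $\rho\,\one\cdot\sin\theta$ are $O(\delta)$, so \eqref{gram} gives $\one\cdot G\one=\frac14|g_0|^4\rho^{-2}+O(\delta^2)=\frac9{16}\rho^{-2}+O(\delta^2)$. Combining these identities proves the second formula.
\end{proof}

\section{Positivity of the stress form: Proof of Proposition \ref{pr:pos}}\label{sec:pos}

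For a function $F(\eta,\kappa)$ and $\eta=j/\rho$, define
\[
\cL F=F(\eta,\kappa)-j^2F(\rho^{-1},0)-j\kappa\,\partial_\kappa F(\rho^{-1},0).
\]
This operator annihilates $\eta^2$ and $\eta\kappa$, fixes $\kappa^2$, and maps $K^4$ to $\Phi$. If $F$ is even and $|j|=1$, then $\cL F$ is the remainder in the first-order Taylor expansion of $F(\eta,\cdot)$ at $0$.

Let $P=\sum_{i=0}^4P_i\eta^{4-i}\kappa^i$ be a quartic form and $|P|=\max_i|P_i|$. Then
\begin{equation}\label{quartic}
|\cL P-P_0\Phi|\le C|P|\,|\kappa|K\sqrt\Phi\le C|P|\,\Phi .
\end{equation}
Indeed, $P-P_0K^4$ is divisible by $\kappa$. Its image under $\cL$ is therefore $O(|P||\kappa|K^3)$ for $|j|\ge2$ and $O(|P|\kappa^2K^2)$ for $|j|\le1$, and \eqref{Phi} applies.

\begin{lemma}[Long waves]\label{le:long}
Let $x$ be a helical equilibrium with $\rho\ge1$ and with $(g,h,\one)$ in a compact set of bases. Put $P(\eta,\kappa)=\frac14k^2\cdot Sk^2-\frac13k\cdot Sk^3$. For waves with $K\le1$,
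\[
Q(f)=(N\kappa^2+\cL P)|X|^2+4\tau|Y|^2+O\big(|S|K(\Phi|X|^2+|Y|^2)\big).
\]
\end{lemma}

\begin{proof}
We estimate the three coefficients in \eqref{wave}. Write $q=k\cdot Sk+P+F$. The remainder $F$ is even, and $|D^lF|\le C|S|K^{6-l}$ for $l\le2$. The first two equations in \eqref{EL} say that $\cL q=q$. Therefore
\[
q=N\kappa^2+\cL P+\cL F .
\]
We have $|\cL F|\le C|S|K^4\kappa^2$ for $|j|\le1$ and $|\cL F|\le C|S|K^6$ for $|j|\ge2$. In both cases $|\cL F|\le C|S|K^2\Phi$.

The coefficient of $|Y|^2$ is $4\tau+O(|S|K^2)$.

For the mixed term put $J(\eta,\kappa)=S\one\cdot(\sin k-k)$. This function is odd, with $|J|\le C|S|K^3$ and $|\partial_\kappa J|\le C|S|K^2$. The last two equations in \eqref{EL} give
\[
S\one\cdot\sin k=J(\eta,\kappa)-jJ(\rho^{-1},0).
\]
This is $O(|S|K^2|\kappa|)$ for $|j|\le1$ and $O(|S|K^3)$ for $|j|\ge2$. In both cases it is $O(|S|K\sqrt\Phi)$, and Young's inequality concludes the proof.
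\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pos}]
The vector $k_0=\eta g_0+\kappa h_0$ satisfies $\one\cdot k_0=0$ and $\one\cdot k_0^2=\frac32K^2$. By Lemma \ref{le:tau} and \eqref{basic}, up to a quartic form with coefficients $O(\delta^2)$,
\[
P=\frac\tau{16}K^4+NP',\qquad P'=\frac19(h_0\cdot k_0^2)^2-\frac29\kappa\,h_0\cdot k_0^3 .
\]
Note that $P_0'\ge0$. If $N\ge0$, then \eqref{quartic} and Young's inequality give
\[
N\kappa^2+N\cL P'\ge N\kappa^2-CN|\kappa|K\sqrt\Phi\ge-CNK^2\Phi .
\]
If $N<0$, then $N\cL P'\ge-C|N|\Phi\ge-Cc_1\delta\,\Phi$. In both cases Lemma \ref{le:long} yields
\[
Q(f)\ge\min\{N,0\}\kappa^2|X|^2+\Big(\frac\tau{16}-C\delta(\delta+K+c_1)\Big)(\Phi|X|^2+|Y|^2).
\]
Since $\tau\ge c\delta$, this proves \eqref{pos} when $K_0$, $c_1$, and $\delta$ are small.

Now consider a wave with no representation satisfying $K\le K_0/2$. The operator $\one\cdot D$ is the graph Laplacian. On the waves with a given $k$, its eigenvalues are $-3\pm|\sum_le^{ik_l}|$. They vanish only if $e^{ik\cdot a}$ is trivial on $\Lambda$. By compactness, $\langle|\one\cdot Df|^2\rangle\ge c(K_0)\langle|f|^2\rangle$. Lemma \ref{le:tau} now gives
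\[
Q(f)\ge\big(c(K_0)\tau/9-Cc_1\delta-C\delta^2\big)\langle|f|^2\rangle,
\]
which is positive if $c_1$ and $\delta$ are small in terms of $K_0$.
\end{proof}

\section{Properties of the second variation}\label{sec:hess}

Let $x$ be a helical equilibrium with large radius and with $(g,h,\one)$ in a compact set of bases. Constants in this section may depend on that set.

\subsection{Reduction to Bloch waves}
Variations in $\sA(L,\psi)$ satisfy $u(a+n)=u(a)$ and $u(a+p)=R_\psi u(a)$. We have
\[
G_{x+u}=G+\Gamma_u+G_u,\qquad(\Gamma_u)_{il}=D_ix\cdot D_lu+D_lx\cdot D_iu .
\]
The first variation $\langle S:\Gamma_u\rangle$ vanishes. For the axial component this is \eqref{null}. For the transverse ones it holds because $e^{i\theta\cdot a}$ is $Q$-orthogonal to all waves, by \eqref{wave} and \eqref{EL}. Half of the second variation per atom, extended to complex $u$, is
\[
\cH(u)=Q(u)+\tfrac12\langle D^2W(G)[\Gamma_u,\bar\Gamma_u]\rangle,
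\]
where $Q(u)$ is the sum over the three Cartesian components.

By helical symmetry, $\cH$ splits over the \emph{Bloch waves}
\[
u(a)=e^{ik\cdot a}R_{\theta\cdot a}(X+\sigma Y),\qquad X,Y\in\C^3,\quad k=\eta g+\kappa h,
\]
subject to $j=\rho\eta\in\Z$ and $j\psi+\kappa L\in2\pi\Z$. The indices $1,2,3$ of $X$ and $Y$ refer to the axial, radial, and circumferential directions.

Put $X_\pm=(X_2\pm iX_3)/\sqrt2$. The functions $u^1$ and $(u^2\pm iu^3)/\sqrt2$ are scalar waves with parameters $(j,\kappa)$ and $(j\pm1,\kappa)$, and $Q(u)$ is the sum of their stress forms. Accordingly we define
\[
B^2=\Phi(j,\kappa)|X_1|^2+\Phi(j+1,\kappa)|X_+|^2+\Phi(j-1,\kappa)|X_-|^2 .
\]
The \emph{membrane strains} are
\[
\ep_1=i\kappa X_1,\qquad\ep_2=i\eta X_1+i\kappa X_3,\qquad\ep_3=i\eta X_3+X_2/\rho .
\]
They satisfy
\begin{equation}\label{compat}
\eta^2\ep_1-\eta\kappa\ep_2+\kappa^2\ep_3=\kappa^2X_2/\rho,\qquad\sqrt2\rho\,\ep_3=(1+j)X_++(1-j)X_- .
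\end{equation}
In particular, $X\mapsto\ep$ is bijective if $\kappa\ne0$. Finally set $\chi=\rho\kappa$, $\bar K=K+\rho^{-1}$, $M=|\ep|+|Y_1|+|Y_3|$, and
\[
\Gamma_0=2\ep_1h\otimes h+\ep_2(g\otimes h+h\otimes g)+2\ep_3g\otimes g-2(\one\otimes b+b\otimes\one),\qquad b=Y_1h+Y_3g .
\]
Then $cM\le|\Gamma_0|\le CM$.

We call a Bloch wave \emph{rigid} if $\kappa=0$, $|j|\le1$, $\ep=0$, and $Y=0$. For $j=0$ these are the translations along the axis and the infinitesimal rotations about it. For $|j|=1$ they are the transverse translations, which are admissible only if $\psi\in2\pi\Z$. They span the tangent space to the orbit of $x$ under a group of isometries preserving $\sA(L,\psi)$. Every nearby configuration is congruent to one in a fixed slice transversal to this orbit. Consequently, \emph{$x$ is stable if $\cH(u)>0$ for all non-rigid Bloch waves}.

\subsection{Membrane strain controls displacement}

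\begin{lemma}[Korn-type estimates]\label{le:korn}
\leavevmode
\begin{itemize}
\item[1.] If $j=0$ and $|\chi|\le1$, then $|\kappa||X|\le CM$.
\item[2.] If $|j|=1$ and $0<|\chi|\le1$, then $\big||\kappa||X|-\sqrt2|\ep_1|/|\chi|\big|\le CM$.
\item[3.] If $|j|\ge2$ or $|\chi|\ge1$, then $K^2|X|\le C(B+M/\rho)$ and $\kappa^2|X|^2\le C(M^2+\rho MB)$.
\end{itemize}
In particular, a Bloch wave with $M=B=0$ and $Y=0$ is zero or rigid.
\end{lemma}

\begin{proof}
Properties 1 and 2 follow from $i\kappa X_1=\ep_1$, $i\kappa X_3=\ep_2-j\ep_1/\chi$, and $\kappa X_2=\chi\ep_3-ij\kappa X_3$. (For $\kappa=0$, Property 1 is trivial.)

For Property 3, if $|j|\ge3$ or $|\chi|\ge1$, then \eqref{Phi} gives $\Phi(j',\kappa)\ge cK^4$ for $|j'-j|\le1$. Hence $K^2|X|\le CB$. If $j=2$ and $|\chi|\le1$, then $B$ controls $K^2|X_1|$ and $K^2|X_+|$ in the same way. Moreover, $X_-=3X_+-\sqrt2\rho\ep_3$ and $K\le3/\rho$. The case $j=-2$ is symmetric. This proves the first inequality.

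Next, \eqref{compat} gives $\kappa^2|X_2|\le C\rho K^2M$. Also $\kappa^2(|X_1|+|X_3|)\le CKM\le C\rho K^2M$, since $\rho K\ge1$. Multiplying $\kappa^2|X|\le C\rho K^2M$ by $|X|$ and using the first inequality gives the second.
\end{proof}

For the long bending modes, $|j|=1$ and $\chi\to0$, the strain is much smaller than the displacement. The errors in the next lemma must therefore be measured in terms of the strain.

\begin{lemma}[Expansion of $\Gamma_u$]\label{le:gamma}
There is a matrix $\Gamma_1$, independent of $a$, with $|\Gamma_1|\le C/\rho$, such that for small $\bar K$
\[
e^{-ik\cdot a}\Gamma_u(a)=\Gamma_0+\sigma Y_2\Gamma_1+O\big(\bar K(M+|Y_2|/\rho)\big)+O(B/\rho).
\]
The last term is absent if $|j|\le1$.
\end{lemma}

\begin{proof}
By linearity we treat $X$ and $Y$ separately.

\emph{Step I: $X=0$.} In the frame at $x(a)$ we have $e^{-ik\cdot a}D_lu=-\sigma(I+e^{i\sigma k_l}R_{\sigma\theta_l})Y$. By \eqref{bonds},
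\[
e^{-ik\cdot a}D_ix\cdot D_lu=-2b_i+\sigma Y_2\,\frac{g_i^2-g_ig_l}\rho+O\big(\bar K(M+|Y_2|/\rho)\big).
\]
Symmetrizing gives the claim with $(\Gamma_1)_{il}=(g_i-g_l)^2/\rho$.

\emph{Step II: $Y=0$.} A symmetric matrix $\Gamma$ is determined by the six numbers $d\cdot\Gamma d$, with $d=d_i$ or $d=d_i-d_l$. For such $d$,
\[
\tfrac12d\cdot\Gamma_u(a)d=(x(a'')-x(a'))\cdot(u(a'')-u(a')),
\]
where $a'$ and $a''=a'+d$ are among $a$ and its neighbors. Put $H=h\cdot d$, $\omega=\theta\cdot d$, and $\phi=k\cdot d=j\omega+\kappa H$. Computing in the frame at the mean polar angle of the two atoms, we find that this product equals
\[
2e^{ik\cdot(a'+a'')/2}\Big(i\sin\tfrac\phi2\,(HX_1+\rho\sin\omega\,X_3)+\rho(1-\cos\omega)\cos\tfrac\phi2\,X_2\Big).
\]
Introduce the smooth even function $\gamma(\phi)=\phi\cot(\phi/2)$. The last expression is $e^{ik\cdot a}(1+O(K))$ times
\[
i\phi(HX_1+\rho\sin\omega\,X_3)+\rho(1-\cos\omega)\gamma(\phi)X_2=\tfrac12d\cdot\Gamma_0d+Z,
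\]
where $\frac12d\cdot\Gamma_0d=i\phi(HX_1+\rho\omega X_3)+\rho\omega^2X_2$. Since $(1-\cos\omega)\gamma(\omega)=\omega\sin\omega$, the remainder is
\[
Z=\rho(\sin\omega-\omega)(\rho\omega\ep_3+i\kappa HX_3)+\rho(1-\cos\omega)(\gamma(\phi)-\gamma(\omega))X_2 .
\]
As $|\omega|\le C/\rho$, we obtain
\[
|Z|\le C\rho^{-2}(M+|\kappa X_3|)+C\rho^{-1}\bar K^2|X_2| .
\]
For $j=0$ this is $O(\bar K^2M)$, because $|\kappa X_3|=|\ep_2|$ and $|X_2|=\rho|\ep_3|$. For $|j|\ge2$ it is $O(B/\rho+M/\rho^2)$ by Lemma \ref{le:korn}.

For $|j|=1$ there is a cancellation. We insert $iX_3=j(\rho\ep_3-X_2)$, $\gamma(\phi)=\gamma(\omega+j\kappa H)$, and the identity $(1-\cos\omega)\gamma'(\omega)=\sin\omega-\omega$. This gives
\begin{align*}
Z={}&\rho^2(\sin\omega-\omega)(\omega+j\kappa H)\ep_3\\
&+\rho(1-\cos\omega)\big(\gamma(\omega+j\kappa H)-\gamma(\omega)-j\kappa H\gamma'(\omega)\big)X_2 .
\end{align*}
Thus $|Z|\le C\bar K^2M+C\kappa^2|X_2|/\rho\le C\bar K^2M$, by \eqref{compat}.
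\end{proof}

\section{Buckling: Proof of Theorem \ref{th:comp}}\label{sec:comp}

For $x_s$, the expression $\|\Gamma\|^2=\frac12D^2W(G)[\Gamma,\bar\Gamma]$ defines a norm uniformly equivalent to the Euclidean one. Comparison with \eqref{young} shows that
\begin{equation}\label{youngbound}
\min_{\ep_2,\ep_3,Y_1,Y_3}\|\Gamma_0\|^2=\tfrac12\Upsilon|\ep_1|^2(1+O(\delta)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:comp}]
\emph{Step I: Stability.} Let $-c_1\rho^{-2}\le s<0$, so that $\delta\le2\rho^{-2}$. We choose first $K_0$ small, then $c_1$ small, then $C_1$ large, and finally $n_0$ large.

Let $u$ be a nonzero Bloch wave. If it has no representation with $K\le K_0$, then its scalar components have none with $K\le K_0/2$. Proposition \ref{pr:pos} then gives $\cH(u)\ge Q(u)>0$.

Assume now $K\le K_0$, and put $\widehat\Gamma=\langle e^{-ik\cdot a}\Gamma_u\rangle$. By \eqref{pos} and Jensen's inequality,
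\begin{equation}\label{lower}
\cH(u)+|N|\kappa^2|X|^2\ge\|\widehat\Gamma\|^2+c\rho^{-2}(B^2+|Y|^2).
\end{equation}
The term $\sigma Y_2\Gamma_1$ in Lemma \ref{le:gamma} has zero average. For small $K_0$, that lemma gives $M\le C\|\widehat\Gamma\|+C(B+|Y|)/\rho$. The right-hand side of \eqref{lower} is therefore at least
\[
c\big(M^2+\rho^{-2}(B^2+|Y|^2)\big).
\]
In cases 1 and 3 of Lemma \ref{le:korn}, and trivially if $\kappa=0$, we have
\[
|N|\kappa^2|X|^2\le Cc_1(M^2+\rho^{-2}B^2).
\]
For small $c_1$ we conclude that $\cH(u)>0$ unless $u$ is rigid.

There remains the case $|j|=1$, $0<|\chi|\le1$, in which $|\kappa|\ge\kappa_*$ and $\bar K\le C/\rho$. Lemma \ref{le:gamma} gives
\[
\|\widehat\Gamma\|^2\ge(1-C/\rho)\|\Gamma_0\|^2-C\rho^{-3}|Y|^2 .
\]
By Lemma \ref{le:korn}, \eqref{basic}, and \eqref{youngbound},
\[
\sqrt{|N|}\,|\kappa||X|\le\Big((1+C\rho^{-2})\frac{\sqrt{2|s|}}{|\chi|}+\frac C\rho\Big)\|\Gamma_0\| .
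\]
By assumption $2|s|\le(1-C_1/\rho)\chi^2$. Hence \eqref{lower} yields
\[
\cH(u)\ge\frac{C_1-C}\rho\|\Gamma_0\|^2+c\rho^{-2}(B^2+|Y|^2),
\]
which is positive for $C_1>C$. Thus $x_s$ is stable.

\emph{Step II: Puckering.} Take $j=\kappa=0$, $X=0$, and $Y=(0,1,0)$. This variation moves the two sublattices radially in opposite directions. Lemma \ref{le:gamma} gives $|\Gamma_u|\le C/\rho$, and Lemma \ref{le:long} gives $Q(u)=4\tau+O(\delta/\rho)$. By Lemma \ref{le:tau},
\[
\cH(u)\le4N+C(\rho^{-2}+\delta^2+\delta/\rho).
\]
Since $N\le-c|s|$, this is negative for $C_2\rho^{-2}\le|s|\le s_0$, provided $C_2$ and $n_0$ are large and $s_0$ is small.

\emph{Step III: Euler buckling.} It remains to consider $\frac12(1+C_1/\rho)\rho^2\kappa_*^2\le|s|\le C_2\rho^{-2}$. Take $j=1$ and an admissible $\kappa$ with $|\kappa|=\kappa_*$. Then $0<|\chi|\le C/\rho$. Choose $Y_2=0$, $\ep_1=1$, and $\ep_2,\ep_3,Y_1,Y_3$ optimal in \eqref{youngbound}. This determines $X$, and $M\le C$.

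We have $|\kappa X_1|=1$. By \eqref{compat}, $|X_+|\le C\rho$. By Lemma \ref{le:korn}, $\kappa^2|X_-|\le C/\rho$. These bounds give $B\le C/\rho$. Lemma \ref{le:long} and \eqref{quartic} then give
\[
Q(u)\le N\kappa^2|X|^2+C\rho^{-2},
\]
while Lemma \ref{le:gamma} gives $e^{-ik\cdot a}\Gamma_u=\Gamma_0+O(1/\rho)$. By Lemma \ref{le:korn} again, $\kappa^2|X|^2\ge2(1-C/\rho)/\chi^2$. Altogether
\[
\cH(u)\le\frac\Upsilon2\Big(1+\frac C\rho-\Big(1-\frac C\rho\Big)\frac{2|s|}{\chi^2}\Big),
\]
which is negative for large $C_1\ge C_2$. The real or the imaginary part of $u$ is then a destabilizing variation.
\end{proof}

\section{Large stretching: Proof of Theorem \ref{th:large}}\label{sec:large}

In this section constants may depend on the sheet, and $o(1)$ refers to $\nu\to\infty$.

\begin{proof}[Proof of Theorem \ref{th:large}]
\emph{Step I: Limiting forms.} Passing to the limit in \eqref{structure} gives $S=\tau t\otimes t+Nh^*\otimes h^*$. The components of $t$ are the barycentric coordinates of an atom in the triangle of its neighbors, so they are positive.

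By \eqref{bonds}, the restriction of $\cH$ to Bloch waves, viewed as a Hermitian form in $(X,Y)$, converges to the corresponding form of the sheet. The convergence is uniform for bounded $k$.

For long waves we need a finer expansion. Put $\xi=(iX_1/\rho,\,X_2/\rho,\,iX_3/\rho,\,-2Y_1,\,-2Y_3)$ in \eqref{membrane}, with the forms extended to complex $\xi$. Then $\Gamma_0=g\otimes\dot g+\dot g\otimes g+h\otimes\dot h+\dot h\otimes h$, and the numerator of \eqref{membrane} equals
\[
\mathcal M=N\kappa^2|X|^2+4\tau(|Y_1|^2+|Y_3|^2)+\tfrac12D^2W[\Gamma_0,\bar\Gamma_0].
\]
The denominator is comparable to $M^2+\kappa^2|X|^2$.

Let $P_0=\frac14\tau(t\cdot g^2)^2+\frac14N(h^*\cdot g^2)^2$. This is the limit of the coefficient of $\eta^4$ in Lemma \ref{le:long}. That lemma, \eqref{quartic}, and Lemma \ref{le:gamma} give, for small $\bar K$,
\begin{equation}\label{expansion}
\cH(u)=\mathcal M+4\tau|Y_2|^2+P_0B^2+\big(O(\bar K)+o(1)\big)\big(M^2+\kappa^2|X|^2+|Y_2|^2+B^2\big).
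\end{equation}

\emph{Step II: Property 1.} On the wave $\sigma(0,1,0)$, half of the second variation of the sheet equals $4\tau$. Phonon stability thus gives $\tau>0$, and hence $P_0>0$. As $\mathfrak m>0$, \eqref{expansion} shows that for some $K_0>0$ and all large $\nu$,
\[
\cH(u)\ge c\big(M^2+\kappa^2|X|^2+|Y_2|^2+B^2\big)\qquad\text{if }K\le K_0 .
\]
By Lemma \ref{le:korn}, this is positive unless $u$ is zero or rigid. The remaining Bloch waves have characters in a compact set not containing the trivial one. There the form of the sheet is uniformly positive definite, and so is $\cH$ for large $\nu$.

\emph{Step III: Property 2.} Since $\rho_\nu,L_\nu\to\infty$, the admissible pairs $(\eta,\kappa)$ become dense. A negative wave of the sheet therefore yields negative Bloch waves for large $\nu$.

If $\mathfrak m<0$, fix $(j,\chi,\xi)$ with negative numerator in \eqref{membrane}. As $\rho_\nu/L_\nu\to0$, there are admissible $\kappa_\nu$ with $\rho_\nu\kappa_\nu\to\chi$. Define $X,Y_1,Y_3$ from $\xi$, and put $Y_2=0$. Then $M$ and $\kappa|X|$ stay bounded, while $\bar K$ and $B$ are $O(1/\rho_\nu)$. By \eqref{expansion}, $\cH(u)$ converges to the negative numerator.

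\emph{Step IV: Property 3.} The first claim is immediate from $N>0$. For the second, write $\dot h=\ep_1h+\alpha g+\xi_4\one$ and $\dot g=\beta h+\ep_3g+\xi_5\one$. The mirror symmetry preserves $D^2W_{\rm CB}$, fixes $\ep_1,\ep_3$ and one of $\xi_4,\xi_5$, and reverses the other three coordinates. So there is a negative direction with either $\alpha=\beta=0$ or $\ep_1=\ep_3=0$.

In the first case take $j=0$, $\xi_1=\ep_1/\chi$, $\xi_2=\ep_3$, $\xi_3=0$, and $\chi$ small. In the second case, replacing $(\alpha,\beta)$ by $(\alpha+\beta,0)$ lowers $\frac12D^2W_{\rm CB}$ by $N\beta^2$. We then take $j=1$, $\chi=0$, $\xi_1=\alpha+\beta$, and $\xi_2=\xi_3=0$. In both cases the numerator in \eqref{membrane} is negative.
\end{proof}

\section{Thin nanotubes: Proof of Theorem \ref{th:thin}}\label{sec:thin}

\begin{proof}[Proof of Theorem \ref{th:thin}]
\emph{Step I: Supporting planes.} Let $G$ be an interior point of $\cD$ with unit diagonal and off-diagonal entries $z_{il}$. Let $G'\in\cD$ have bond lengths $r_i$ and cosines $z'_{il}$. Then
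\[
DW(G):(G'-G)=\lambda\sum_{i<l}\tilde v'(z_{il})\Big(r_ir_l(z'_{il}-z_{il})-\tfrac12z_{il}(r_i-r_l)^2\Big).
\]
We use $v_2(r)+1\ge c(r-1)^2$ on $(r_0,1.1)$ and the uniform convexity of $\tilde v$. With constants independent of $\lambda$ and $G$,
\begin{align*}
W(G')-W(G)-DW(G):(G'-G)\ge{}&c|r-\one|^2+c\lambda|z'-z|^2\\
&-C\lambda\big(|r-\one||z'-z|+|r-\one|^2\big).
\end{align*}
Hence there is $\lambda_0>0$ such that \eqref{support} holds at every such $G$ if $\lambda\le\lambda_0$. Fix such a $\lambda$. Theorem \ref{th:global} covers all but finitely many $\ell$, so it suffices to treat one fixed $\ell\ge4$.

\emph{Step II: Equilibria.} Consider helical tubes with $\theta=(0,\pi/\ell,-\pi/\ell)$ and $h=(r_1,r_2z,r_2z)$, where $r_1$ and $r_2=r_3$ are the bond lengths and $z\in(-1,0)$. By mirror symmetry, a critical point in this family at fixed $L$ is a helical equilibrium. Put $b=\cos(\pi/\ell)>\frac12$. The cosines of the bond angles are $z$, $z$, and $\hat z=(1+b)z^2-b$, and
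\[
W=\tfrac12v_2(r_1)+v_2(r_2)+\lambda F(z),\qquad F(z)=2\tilde v(z)+\tilde v(\hat z).
\]
Let $z_1\in(-\frac12,0)$ be the point at which $\hat z=-\frac12$. Then $F'(-\frac12)<0<F'(z_1)$. On $(-\frac12,z_1)$ we have $\tilde v'(z)>0$ and $\tilde v'(\hat z)>0$, and hence $F''>0$. Thus $W$ has a nondegenerate local minimum with $r_1=r_2=1$ and $z\in(-\frac12,z_1)$. It defines $x_0$ and $L^{\rm us}$, and it satisfies $N=0$ and $S_{12},S_{23}>0$.

As in Section \ref{sec:eq}, the implicit function theorem gives equilibria $x_s$ with $N\ge0$ for small $s\ge0$. The inequalities $S_{12},S_{23}>0$ persist, and so does \eqref{support}, by Step I and Lemma \ref{le:support}. The matrix $G$ is nonsingular by \eqref{gram}, since $h_1\ne0$. To apply Proposition \ref{pr:cert}, it remains to check the condition on $Q$.

\emph{Step III: The stress form.} Write $S\one=T=(T_1,T_2,T_2)$. By \eqref{q},
\[
q(0,\phi,-\phi)=4(1-\cos\phi)\big(T_2-S_{12}-S_{23}(1+\cos\phi)\big).
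\]
The equation $q(\theta)=0$ gives $T_2=S_{12}+S_{23}(1+b)>0$, and therefore
\begin{equation}\label{ring}
q(0,\phi,-\phi)=4S_{23}(1-\cos\phi)(b-\cos\phi).
\end{equation}
The equation $T\cdot h=0$ gives $T_1>0$. The matrix $\Sigma=S-T\otimes T/\tau$ annihilates $\one$, so
\[
N=h\cdot\Sigma h=(h_1-h_2)^2\Sigma_{11}=-2(h_1-h_2)^2\Sigma_{12}.
\]
Thus $N\ge0$ means that $S_{12}\le T_1T_2/\tau$.

Every wave can be written with $k=(k_1,\phi,-\phi)$, where $\phi\in(\pi/\ell)\Z$ and $|\phi|\le\pi/2$. The smallest eigenvalue of the form \eqref{wave} is
\[
q(k)+2T\cdot\cos k-2|T\cdot e^{ik}|=\tau+\operatorname{tr}S+2S_{23}\cos2\phi+4S_{12}\cos\phi\cos k_1-2|T\cdot e^{ik}|,
\]
where $|T\cdot e^{ik}|^2=T_1^2+4T_2^2\cos^2\phi+4T_1T_2\cos\phi\cos k_1\le\tau^2$. Its derivative with respect to $\cos k_1\in(-1,1)$ is
\[
4\cos\phi\,\Big(S_{12}-\frac{T_1T_2}{|T\cdot e^{ik}|}\Big)\le0,
\]
with strict inequality if $\cos\phi>0$. The minimum is therefore attained at $k_1=0$. There the eigenvalue equals \eqref{ring}, with eigenvector $Y=0$, and the other eigenvalue is strictly larger. For $\phi\in(\pi/\ell)\Z$, the expression \eqref{ring} is nonnegative and vanishes only at $\phi=0,\pm\pi/\ell$. Hence $Q$ is positive on all waves other than the multiples of $1$ and $e^{\pm i\theta\cdot a}$, and Proposition \ref{pr:cert} concludes the proof.
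\end{proof}

\end{document}
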